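\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\BJ}{\mathbb{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\title{{\bf Diagonal full field algebras from locality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

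\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra satisfying the usual
finiteness and reductivity conditions. Huang and Kong proved that the sum
of the spaces $A\otimes A'$, over the irreducible $V$-modules $A$, is a
conformal full field algebra over $V\otimes V$ with a nondegenerate
invariant bilinear form. We give a short proof. Besides the vacuum
properties we verify one identity, the locality of two full vertex
operators, and it reduces to the naturality of the braiding. The axioms
for the $n$-point functions, including absolute convergence in the whole
required region, then follow from one Fourier expansion. We also recover
the nondegenerate pairing of intertwining operators and the formula for
the product in terms of its dual bases. The Verlinde conjecture is not used.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In this paper we give a short construction of the diagonal genus-zero full
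conformal field theory of a simple vertex operator algebra $V$ such that
(i) $V_{(n)}=0$ for $n<0$, $V_{(0)}=\C\one$ and $V'\cong V$ as a
$V$-module, (ii) all $\N$-gradable weak $V$-modules are completely
reducible, and (iii) $V$ is $C_2$-cofinite. The result is due to Huang and
Kong \cite[Theorems 3.4, 3.8 and 3.10]{HK} and has three parts. A natural
pairing between the intertwining operators of types $\binom{C}{A\,B}$ and
$\binom{C'}{A'\,B'}$ is nondegenerate. Its dual bases make
\[
F=\coprod_{A\ \mathrm{irreducible}}A\otimes A'
\]
a conformal full field algebra over $V\otimes V$. This algebra has a
nondegenerate invariant bilinear form. In place of $V'\cong V$, it is
assumed in \cite{HK} that $V$ is the only irreducible module with a
nonzero vector of weight $0$. That assumption implies ours.

The proof in \cite{HK} verifies associativity and skew symmetry. It does
so by computing iterated residues and by using identities for fusing
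matrices from Huang's proof of the Verlinde conjecture \cite{H3}. The
$n$-point functions and their convergence are then obtained by several
nested inductions \cite[Theorem 2.11]{HK}.

The shortest later route known to us has four stages. First, one shows that
the canonical algebra of a braided tensor category is associative and
commutative \cite{LR}, \cite{FFRS}, \cite{K}; Creutzig, Kanade and McRae
\cite{CKM} showed that this does not require rigidity. Second, one
translates algebras in the category of $V\otimes V$-modules, with a
modified braiding, into full vertex operators, as was done by Kong
\cite{K}. Third, one passes to $n$-point functions by
\cite[Theorem 2.11]{HK}; for this step see also Moriwaki \cite{M2}, who
uses an action of the parenthesized braid operad on conformal blocks.
Fourth, one obtains the bilinear form from a Frobenius algebra structure
\cite{K}. This last stage needs rigidity, which was proved by Huang
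\cite{H4} and later, by a brief counting argument, by Etingof and Penneys
\cite{EP}.

We replace the first three stages by two direct arguments. We write the
antichiral factor of a full vertex operator as an adjoint, placed at
$1/\bar z$. Locality then says that a crossing can be moved across two
nested evaluation maps (Proposition \ref{local}). Next we cut a product of
full vertex operators into an outer and an inner part. The sum over the
intermediate states is the Fourier series for rotations of the inner
points, so it converges wherever these points can be rotated. This one
formula gives single-valuedness, the permutation property and the
convergence property (Theorem \ref{recon}). Associativity and skew symmetry
are consequences and need no verification. No algebra objects, operads or
symmetries of fusing matrices occur.

Several ideas are borrowed. Our product is a form of the canonical algebra,
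and its existence without rigidity parallels \cite{CKM}. That locality
implies associativity is a principle of Goddard \cite{Go}, proved for full
four-point functions in \cite{M1}. Locality was also used to construct
vertex algebras on similar direct sums in \cite{FS} and \cite{Z}. Enlarging
a region of convergence by the uniqueness of Laurent coefficients is
classical; for intertwining operators compare \cite{HK}, \cite{Gu} and
\cite{M2}. Lemma \ref{rigid} and its proof are the semisimple case of
\cite{EP}, included so that we do not have to quote rigidity. The bilinear
form is obtained from the vacuum functional, following the pattern of
\cite{FHL} and \cite{L}. Our proofs rely on no result of \cite{HK}. Apart
from textbook facts, they use only the chiral results stated in Section 1,
which the earlier proofs also use.

The plan of the paper is the following. Section 1 recalls the definitions
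and the chiral results. Section 2 constructs a full field algebra from a
local vertex map. Section 3 constructs such a map, identifies it with that
of \cite{HK}, and proves the invariance of the bilinear form.

\section{Definitions and basic facts}

We fix $V$ satisfying (i)--(iii), and identify $V'$ with $V$ so that
$\langle\one,\one\rangle=1$. For $X\subset\C$, let $\BF_n(X)$ be the set of
$n$-tuples of distinct points of $X$. For a bigraded space $F$, let $F'$ be
its graded dual, $\overline F$ its algebraic completion and $P_{p,q}$ the
projection to $F_{(p,q)}$. Analytic statements about $\overline F$-valued
functions are meant after pairing with any element of $F'$. Powers are
given by the principal branch near the positive real axis, and
$\log\bar z=\overline{\log z}$. We omit the conjugate variables from the
arguments of nonholomorphic functions.

The next definition collects the axioms in Section 1 of \cite{HK}.

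\begin{defn}\label{ffa}
{\rm Let $F=\coprod_{p,q\in\R}F_{(p,q)}$ have finite-dimensional
homogeneous subspaces, which vanish unless $p-q\in\Z$ and $p,q$ exceed a
fixed bound. Consider maps
$m_n:F^{\otimes n}\times\BF_n(\C)\to\overline F$ for $n\ge1$ and an
injective linear map $\rho:V\otimes V\to F$. Put
$\one=\rho(\one\otimes\one)$ and $\BY(u;z)v=m_2(u,v;z,0)$. These data form
a {\it conformal full field algebra over $V\otimes V$} if the following
hold.
\begin{enumerate}
\item $m_n(u_1,\dots,u_n;z_1,\dots,z_n)$ is linear in each $u_i$, smooth in
$z$, and unchanged by simultaneous permutations of the $u_i$ and the $z_i$.

\item Let $u^{(i)}\in F^{\otimes l_i}$ and $z^{(i)}\in\BF_{l_i}(\C)$ for
$i=1,\dots,k$. If
\begin{equation}\label{region}
|z^{(i)}_a|+|z^{(j)}_b|<|z_i-z_j|\qquad\text{for all $i\ne j$ and all $a,b$,}
\end{equation}
then the multiple series
\begin{equation}\label{multi}
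\sum_{p_1,q_1,\dots,p_k,q_k}
m_k\bigl(P_{p_1,q_1}m_{l_1}(u^{(1)};z^{(1)}),\dots,
P_{p_k,q_k}m_{l_k}(u^{(k)};z^{(k)});z_1,\dots,z_k\bigr)
\end{equation}
converges absolutely to
\begin{equation}\label{total}
m_{l_1+\cdots+l_k}(u^{(1)},\dots,u^{(k)};z_1+z^{(1)},\dots,z_k+z^{(k)}).
\end{equation}

\item $m_1(u;0)=u$ for $u\in F$, and $m_{n+1}(u,\one;z,z_{n+1})=m_n(u;z)$
for $u\in F^{\otimes n}$.

\item Let $\mathbf d$ act on $F_{(p,q)}$ as $p+q$. For $t>0$,
\[
t^{\mathbf d}m_n(u_1,\dots,u_n;z)
=m_n(t^{\mathbf d}u_1,\dots,t^{\mathbf d}u_n;tz).
\]

\item $\rho$ preserves the maps $m_n$. On $V\otimes V$ these are the
analytic extensions of the products of the operators
$Y(u_i^L,z_i)\otimes Y(u_i^R,\bar z_i)$, applied to $\one\otimes\one$.

\item The modes $L^L(n)$ of $\BY(\rho(\omega\otimes\one);z)$ satisfy
$L^L(0)|_{F_{(p,q)}}=p$ and
\begin{align*}
[L^L(0),\BY(u;z)]&=z\partial_z\BY(u;z)+\BY(L^L(0)u;z),\\
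[L^L(-1),\BY(u;z)]&=\partial_z\BY(u;z)=\BY(L^L(-1)u;z).
\end{align*}
The modes $L^R(n)$ of $\BY(\rho(\one\otimes\omega);z)$ satisfy the same
conditions with $q$ and $\bar z$.
\end{enumerate}}
\end{defn}

The convergence axiom for the total weight, also listed in \cite{HK},
follows from Axiom 2 by grouping terms. Put
\begin{align*}
T(z)&=e^{zL^L(-1)+\bar zL^R(-1)},\\
\BJ_z&=e^{zL^L(1)+\bar zL^R(1)}(-1)^{L^L(0)-L^R(0)}
z^{-2L^L(0)}\bar z^{-2L^R(0)}.
\end{align*}
For $u'\in F'$, the functional $\langle u',T(z)\,\cdot\,\rangle$ is a
polynomial in $z,\bar z$ with coefficients in $F'$. So $T(z)$ acts on
$\overline F$. A bilinear form on $F$ is {\it invariant} if
\begin{equation}\label{inv}
(\BY(u;z)v,w)=(v,\BY(\BJ_zu;z^{-1})w)\qquad(u,v,w\in F).
\end{equation}

We turn to the chiral theory. There are finitely many irreducible
$V$-modules up to isomorphism, and their weights are rational \cite{DLM}.
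Let $\A$ be a set of representatives containing $V$, and choose $N$ such
that all weights lie in $\frac1N\Z$.

Intertwining operators satisfy the conjugation formulas (see \cite{FHL})
\begin{equation}\label{conj}
\begin{aligned}
x^{L(0)}\Y(w,y)x^{-L(0)}&=\Y(x^{L(0)}w,xy),\\
e^{xL(1)}\Y(w,y)e^{-xL(1)}
&=\Y\Bigl(e^{x(1-xy)L(1)}(1-xy)^{-2L(0)}w,\frac{y}{1-xy}\Bigr).
\end{aligned}
\end{equation}
On an irreducible module $A$ of lowest weight $h$, let
$J_x=e^{xL(1)}(-1)^{L(0)-h}x^{-2L(0)}$. Then $J_{1/x}J_x=1$. For $\Y$ of
type $\binom{C}{A\,B}$, the formula
\begin{equation}\label{adj}
\langle\Y^\dagger(a,x)w',b\rangle=\langle w',\Y(J_xa,x^{-1})b\rangle
\end{equation}
defines an intertwining operator $\Y^\dagger$ of type
$\binom{B'}{A\,C'}$, and $\Y^{\dagger\dagger}=\Y$ (\cite{FHL},
\cite[II, Proposition 7.3]{HL}). It is denoted by $\sigma_{23}(\Y)$ in
\cite{HK}. In particular, $Y_B^\dagger=Y_{B'}$.

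The following theorem is due to Huang \cite{H1}, \cite{H2}, building on his
work with Lepowsky \cite{HL}; see also \cite{HLZ}. We write $XY$ for the
tensor product module $X\bt Y$, and we usually suppress the associativity
and unit isomorphisms.

\begin{thm}\label{chiral}
\begin{enumerate}
\item For composable intertwining operators, the series
$\langle w',\Y_1(w_1,z_1)\cdots\Y_n(w_n,z_n)w\rangle$ converges absolutely
for $|z_1|>\cdots>|z_n|>0$. Its sum extends holomorphically to the
universal cover of $\BF_n(\C^\times)$.

\item The $V$-modules form a semisimple braided monoidal category with unit
$V$ and twist $e^{2\pi iL(0)}$, in which $\Hom(XY,W)$ is naturally the space
of intertwining operators of type $\binom{W}{X\,Y}$. The left unit
isomorphism is $Y_X$. The right unit isomorphism $r_X$ and the braiding $c$
are given by
\[
r_X(x,z)v=e^{zL(-1)}Y_X(v,-z)x,\qquad
(k\,c_{Y,X})(y,z)x=e^{zL(-1)}k(x,e^{\pi i}z)y.
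\]

\item If $\phi:XYM\to W$ is written as
$\sum f(1_X\bt g)=\sum h(k\bt1_M)$, then
\begin{equation}\label{assoc}
\sum f(x,z_1)g(y,z_2)=\sum h(k(x,z_1-z_2)y,z_2)
\end{equation}
near the real points with $z_1>z_2>z_1-z_2>0$. The right-hand side
converges absolutely for $|z_2|>|z_1-z_2|>0$.
\end{enumerate}
\end{thm}

We denote the left-hand side of (\ref{assoc}), near $z_1>z_2>0$, by
$\phi(x,y;z_1,z_2)$. The {\it positive half-turn} of two points rotates
them about their midpoint through the angle $\pi$. The {\it negative
half-turn} uses the angle $-\pi$. We shall use the braiding in the following
familiar form.

\begin{lemma}\label{exchange}
The continuation of $\phi(x,y;z_1,z_2)$ along a half-turn is
$\tilde\phi(y,x;z_2,z_1)$, where $\tilde\phi=\phi\,(c_{Y,X}\bt1_M)$ for the
positive half-turn and $\tilde\phi=\phi\,(c_{X,Y}^{-1}\bt1_M)$ for the
negative one.
\end{lemma}
\pf
We may start with $z_1-z_2$ small and continue the right-hand side of
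(\ref{assoc}). At the end of the positive half-turn, with $t=z_2-z_1>0$,
each term has become
\[
h(k(x,e^{\pi i}t)y,z_2)=h(e^{-tL(-1)}(k\,c_{Y,X})(y,t)x,z_2)
=h((k\,c_{Y,X})(y,t)x,z_1).
\]
Now apply (\ref{assoc}) again. A negative half-turn is the reverse of a
positive one.
\epfv

\section{Locality and full field algebras}

From now on $F=\coprod_{A\in\A}A\otimes A'$, with $L^L(n)=L(n)\otimes1$ and
$L^R(n)=1\otimes L(n)$. The map $\rho$ is the inclusion of the summand
$V\otimes V$. Since $A$ and $A'$ have the same weights, the grading of $F$
is as required in Definition \ref{ffa}.

\begin{defn}\label{localdef}
{\rm A {\it vertex map} is a family of maps
$\BY(\,\cdot\,;z):F\otimes F\to\overline F$, $z\in\C^\times$, whose
component from $(A\otimes A')\otimes(B\otimes B')$ to
$\overline{C\otimes C'}$ is a finite sum of maps
$\Y(\,\cdot\,,z)\otimes\Y'(\,\cdot\,,\bar z)$, with $\Y$ and $\Y'$
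intertwining operators of types $\binom{C}{A\,B}$ and
$\binom{C'}{A'\,B'}$. It is {\it local} if the following hold.
\begin{enumerate}
\item $\BY(u^L\otimes u^R;z)=Y(u^L,z)\otimes Y(u^R,\bar z)$ for
$u^L,u^R\in V$, and $\BY(u;z)\one=T(z)u$ for $u\in F$.
\item The continuation of $\BY(u_1;z_1)\BY(u_2;z_2)v$ from $z_1>z_2>0$
along the positive half-turn is $\BY(u_2;z_2)\BY(u_1;z_1)v$.
\end{enumerate}}
\end{defn}

A vertex map involves only monomials $z^p\bar z^q$ with $p-q\in\Z$, so it
is single-valued. It satisfies the formulas in Axiom 6 because intertwining
operators do.

We need one elementary tool. Let $\Omega\subset\C^d$ be open and connected,
with universal cover $\widetilde\Omega$. A {\it split function} on $\Omega$
is a function on $\widetilde\Omega$ of the form $G(x)=\widehat G(x,x)$,
where $\widehat G(x,y)$ is holomorphic in $x\in\widetilde\Omega$ and
antiholomorphic in $y\in\widetilde\Omega$. Any germ of $G$ determines
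$\widehat G$, since it determines a Taylor series of $\widehat G$.

Suppose that $\Omega$ is stable under multiplication of certain of the
coordinates by $e^{i\alpha}$, $\alpha\in\R$. This action lifts to a flow
$R_\alpha$ on $\widetilde\Omega$, which we call a {\it rotation}. Any two
rotations commute. Given split functions $G$ and $G_{p,q}$,
$p,q\in\frac1N\Z$, we say that $G$ has the {\it expansion}
$\sum G_{p,q}$ for $R$ if
\begin{equation}\label{fourier}
\widehat G(R_\alpha x,R_\beta y)
=\sum_{p,q}e^{i(p\alpha-q\beta)}\,\widehat G_{p,q}(x,y)
\qquad(\alpha,\beta\in\R),
\end{equation}
with absolute convergence, for all $x,y\in\widetilde\Omega$. Expansions can
be added, multiplied by split functions of the coordinates which are not
rotated, and pulled back by holomorphic maps which intertwine the rotations.

\begin{lemma}\label{fl}
\begin{enumerate}
\item If (\ref{fourier}) holds for $x,y$ in some nonempty open subset $U$
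of $\widetilde\Omega$, then it holds for all $x,y$.
\item Suppose that $G$ has an expansion for each of the rotations
$R^1,\dots,R^k$. Suppose also that the terms of its expansion for $R^1$
have expansions for $R^2$, whose terms have expansions for $R^3$, and so
on. Then the resulting multiple series converges absolutely to $G$.
\end{enumerate}
\end{lemma}
\pf
Recall that the Fourier series of a smooth function on a torus converges
absolutely to that function.

In Part 1, for $x,y\in U$ the left-hand side of (\ref{fourier}) has period
$2\pi N$ in $\alpha$ and in $\beta$, and its Fourier coefficients are
$\widehat G_{p,q}(x,y)$. Both assertions are identities between functions
holomorphic in $x$ and antiholomorphic in $y$. Hence they hold everywhere.

In Part 2, the function
$\widehat G(R^1_{\alpha_1}\cdots R^k_{\alpha_k}x,\,
R^1_{\beta_1}\cdots R^k_{\beta_k}x)$ is smooth and has period $2\pi N$ in
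each of the $2k$ angles. Integrating over one pair of angles at a time
shows that its Fourier coefficients are the terms of the multiple series.
\epfv

\begin{thm}\label{recon}
Every local vertex map $\BY$ is the full vertex operator map of a structure
of conformal full field algebra over $V\otimes V$ on $F$.
\end{thm}
\pf
Let $\Delta_n$ be the set of real points with $z_1>\cdots>z_n$, and
$\Delta_n^+$ its subset where $z_n>0$. Near $\Delta_n$ we put
\begin{equation}\label{mn}
m_n(u_1,\dots,u_n;z)
=T(z_n)\BY(u_1;z_1-z_n)\cdots\BY(u_{n-1};z_{n-1}-z_n)u_n.
\end{equation}
By Part 1 of Theorem \ref{chiral}, this extends to a split function on
$\BF_n(\C)$. By the formulas in Axiom 6, applying $\partial_{z_n}$ or
$\partial_{\bar z_n}$ to (\ref{mn}) amounts to applying $L^L(-1)$ or
$L^R(-1)$ to $u_n$. Since $T(z_n)u_n=\BY(u_n;z_n)\one$, Taylor's formula at
$z_n=0$ gives
\begin{equation}\label{prod}
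m_n(u_1,\dots,u_n;z)=\BY(u_1;z_1)\cdots\BY(u_n;z_n)\one
\end{equation}
for small $z_n$. By analyticity, (\ref{prod}) holds near all of
$\Delta_n^+$.

We first cut this product in two. For $0\le j<n$, let
\[
\Omega_j=\{z\in\BF_n(\C)\;:\;|z_a|>|z_b|\text{ whenever }a\le j<b\}.
\]
This set is connected, because after shrinking $z_{j+1},\dots,z_n$ by a
common factor we can move the two groups of points independently. We claim
that on $\Omega_j$, for the rotation of $z_{j+1},\dots,z_n$, we have the
expansion
\begin{multline}\label{cut}
m_n(u_1,\dots,u_n;z)=\sum_{p,q}m_{j+1}\bigl(u_1,\dots,u_j,\\
P_{p,q}m_{n-j}(u_{j+1},\dots,u_n;z_{j+1},\dots,z_n);
\,z_1,\dots,z_j,0\bigr).
\end{multline}
Here all branches are fixed on $\Delta_n^+$ and the $u_i$ are homogeneous.
The index of a term, in the sense of (\ref{fourier}), is $(p,q)$ minus the
sum of the weights of $u_{j+1},\dots,u_n$. Each term is split because
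$\dim F_{(p,q)}<\infty$. Rotation preserves the inequalities
$|z_1|>\cdots>|z_n|>0$. So for $x,y$ near $\Delta_n^+$, the identity
(\ref{fourier}) is just the absolutely convergent series (\ref{prod}), with
independent left and right variables and with its terms grouped. Part 1 of
Lemma \ref{fl} proves the claim.

Next we prove, by induction on $n$, that $m_n$ is single-valued and
invariant under permutations. The case $n=1$ is clear. The half-turns of
neighbouring points generate the braid group $\pi_1(\BF_n(\C)/S_n)$. It is
therefore enough to show that continuation from $\Delta_n^+$ along the
positive half-turn of $z_i,z_{i+1}$ interchanges the factors $i$ and $i+1$
in (\ref{prod}). For $n=2$ this is locality, so let $n\ge3$. If $i=1$, the
path lies in $\Omega_2$, and we apply locality to each term of (\ref{cut})
with $j=2$. If $i\ge2$, the path lies in $\Omega_1$, and we apply the
induction hypothesis to each term of (\ref{cut}) with $j=1$. In both cases
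the result is the series (\ref{cut}) for the interchanged product. This
proves Axiom 1. From (\ref{mn}) and analyticity we now have
$m_2(u,v;z,0)=\BY(u;z)v$ for all $z\ne0$, and
\begin{equation}\label{transl}
m_n(u;z_1+\zeta,\dots,z_n+\zeta)=T(\zeta)m_n(u;z_1,\dots,z_n)
\qquad(\zeta\in\C).
\end{equation}

We come to Axiom 2. Regard (\ref{total}) as a split function $G$ of all the
variables $z_i$ and $z^{(i)}$, on a connected component of the region
(\ref{region}). Let $R^i$ rotate $z^{(i)}$. Use Axiom 1 to move the $i$-th
group of arguments to the end, and use (\ref{transl}) to translate all
points by $-z_i$. By (\ref{region}),
\[
|z_j-z_i+z^{(j)}_b|>|z^{(i)}_a|\qquad(j\ne i).
\]
So (\ref{cut}) applies. After undoing the translation and the permutation,
we obtain an expansion of $G$ for $R^i$. Its terms are obtained from $G$ by
replacing the $i$-th group with the single vector
$P_{p,q}m_{l_i}(u^{(i)};z^{(i)})$ at the point $z_i$. Such a term is a
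finite linear combination, with coefficients depending only on $z^{(i)}$,
of functions of the form (\ref{total}) whose $i$-th group is the single
point $0$. The inequalities (\ref{region}) still hold for these functions,
so we can expand the other groups in turn. The result is (\ref{multi}), and
Part 2 of Lemma \ref{fl} gives Axiom 2.

Axiom 3 follows from (\ref{mn}), (\ref{prod}) and (\ref{transl}). Axioms 4
and 5 hold near $\Delta_n^+$ by (\ref{prod}), (\ref{conj}) and Condition 1
of Definition \ref{localdef}, and hence they hold everywhere. Condition 1
also shows that the modes in Axiom 6 are $L(n)\otimes1$ and $1\otimes L(n)$.
\epfv

\section{The diagonal full field algebra and its invariant bilinear form}

For irreducible modules $A$ and $B$, taking adjoints gives
$\Hom(AB,V)\cong\Hom(A,B')$. So this space is zero unless $B\cong A'$, and
$\Hom(A'A,V)$ is spanned by
\[
e_A=r_{A'}^\dagger:A'A\to V.
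\]
By semisimplicity, $\Hom(V,A'A)$ is spanned by a unique $s_A$ with
$e_As_A=1_V$.

Let $A,B,C\in\A$. Choose a basis $\{f_\mu\}$ of $\Hom(AB,C)$, and let
$\{f^\mu\}$ be the basis of $\Hom(C,AB)$ with
$f_\nu f^\mu=\delta_{\mu\nu}1_C$. Put
\[
g_\mu=(e_A\bt1_B)(1_{A'}\bt f^\mu):A'C\to B.
\]
Then $g_\mu^\dagger$ has type $\binom{C'}{A'\,B'}$, and we define a vertex
map by
\begin{equation}\label{y0}
\BY_0(a\otimes a';z)(b\otimes b')
=\sum_{C\in\A}\sum_\mu f_\mu(a,z)b\otimes g_\mu^\dagger(a',\bar z)b'.
\end{equation}
It does not depend on the bases. It does not depend on the representatives
in $\A$ either, when an isomorphism $\varphi$ of irreducible modules is
made to act on $A\otimes A'$ by $\varphi\otimes(\varphi')^{-1}$. This last
map is independent of $\varphi$. In particular, $A'\otimes A$ is
canonically a summand of $F$.

\begin{prop}\label{local}
The vertex map $\BY_0$ is local.
\end{prop}
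\pf
If $A=V$, take $f=Y_B$. Then $g=Y_B$ and $g^\dagger=Y_{B'}$. If $B=V$, take
$f=r_A$. Then $g=e_A$ and $g^\dagger=r_{A'}$. This proves Condition 1.

For Condition 2, let $u_i=a_i\otimes a_i'\in A_i\otimes A_i'$ for $i=1,2$.
Write $e_i=e_{A_i}$ and
\[
e_{12}=e_2(1\bt e_1\bt1):A_2'A_1'A_1A_2\to V,
\]
and define $e_{21}$ by exchanging the indices. Let $\alpha=(M,\mu,\nu)$,
where $M\in\A$, and where $f_\mu$ and $f_\nu$ run through the bases of
$\Hom(A_1M,C)$ and $\Hom(A_2B,M)$. Then
\[
\phi_\alpha=f_\mu(1\bt f_\nu)\qquad\text{and}\qquad
\phi^\alpha=(1\bt f^\nu)f^\mu
\]
are dual bases of $\Hom(A_1A_2B,C)$ and $\Hom(C,A_1A_2B)$. The morphism
$g_\nu(1\bt g_\mu)$ is equal to
\[
\psi_\alpha=(e_{12}\bt1_B)(1_{A_2'A_1'}\bt\phi^\alpha).
\]
Put $\xi_i=1/\bar z_i$. By (\ref{adj}), the pairing of
$\BY_0(u_1;z_1)\BY_0(u_2;z_2)(b\otimes b')$ with
$w'\otimes w\in C'\otimes C$ is
\begin{equation}\label{four}
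\sum_\alpha\langle w',\phi_\alpha(a_1,a_2;z_1,z_2)b\rangle\,
\langle b',\psi_\alpha(J_{\bar z_2}a_2',J_{\bar z_1}a_1';\xi_2,\xi_1)w\rangle.
\end{equation}
This sum is the same for every pair of dual bases $\phi_\alpha$,
$\phi^\alpha$.

Let $z_1,z_2$ make the positive half-turn. They stay in the right
half-plane, so the operators $J_{\bar z_i}$ stay on their principal
branches. The points $\xi_2,\xi_1$ also stay in the right half-plane, and
the argument of $\xi_2-\xi_1=(\bar z_1-\bar z_2)/(\bar z_1\bar z_2)$ changes
by $-\pi$. Their path is thus homotopic to the negative half-turn. By Lemma
\ref{exchange}, $\phi_\alpha$ is replaced by
$\tilde\phi_\alpha=\phi_\alpha(c_{A_2,A_1}\bt1_B)$. These morphisms form a
basis of $\Hom(A_2A_1B,C)$, with dual basis
$\tilde\phi^\alpha=(c_{A_2,A_1}^{-1}\bt1_B)\phi^\alpha$. By the same lemma,
$\psi_\alpha$ is replaced by
\[
\psi_\alpha(c_{A_2',A_1'}^{-1}\bt1_C)
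=\Bigl(\bigl(e_{12}(c_{A_2',A_1'}^{-1}\bt c_{A_2,A_1})\bigr)\bt1_B\Bigr)
(1_{A_1'A_2'}\bt\tilde\phi^\alpha).
\]
Hence the continuation of (\ref{four}) is (\ref{four}) with the indices $1$
and $2$ exchanged, provided that
\begin{equation}\label{slide}
e_{12}(1_{A_2'A_1'}\bt c_{A_2,A_1})=e_{21}(c_{A_2',A_1'}\bt1_{A_2A_1}).
\end{equation}
For any $e:XY\to V$ and any module $Z$, the naturality of the braiding and
the hexagon axioms give
\begin{equation}\label{nat}
\begin{aligned}
(e\bt1_Z)(1_X\bt c_{Z,Y})&=(1_Z\bt e)(c_{Z,X}^{-1}\bt1_Y),\\
(1_Z\bt e)(c_{X,Z}\bt1_Y)&=(e\bt1_Z)(1_X\bt c_{Y,Z}^{-1}).
\end{aligned}
\end{equation}
Apply the first formula to $e_1$ on the left of (\ref{slide}), and the
second to $e_2$ on the right. Both sides become
$(e_2\bt e_1)(1_{A_2'}\bt c_{A_2,A_1'}^{-1}\bt1_{A_1})$.
\epfv

By Theorem \ref{recon}, $F$ is now a conformal full field algebra over
$V\otimes V$. It remains to compare it with the algebra of \cite{HK} and to
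construct the bilinear form. For both purposes we need the number $F_A$
defined, for irreducible $A$, by
\[
(1_A\bt e_A)(s_{A'}\bt1_A)=F_A1_A.
\]
This is the fusing coefficient $F_a$ of \cite{HK}. We also have
\begin{equation}\label{zig}
(e_A\bt1_{A'})(1_{A'}\bt s_{A'})=F_A1_{A'}.
\end{equation}
Indeed, the left-hand side is some scalar $\lambda$, and the morphism
$(e_A\bt e_A)(1_{A'}\bt s_{A'}\bt1_A)$ equals both $\lambda e_A$ and
$F_Ae_A$. For any module $X$, define $E:\End(AX)\to\End(X)$ by
\[
E(\phi)=(e_A\bt1_X)(1_{A'}\bt\phi)(s_A\bt1_X).
\]
Then $E(1)=1$, and $E$ is a map of $\End(X)$-bimodules.

\begin{lemma}\label{rigid}
For every irreducible module $A$, we have $F_A\ne0$.
\end{lemma}
\pf
We follow \cite{EP}. Suppose that $F_A=0$. By (\ref{nat}),
\[
E(c_{A,A}^{-1})=(1_A\bt e_A)\bigl((c_{A',A}s_A)\bt1_A\bigr).
\]
This is zero, since $c_{A',A}s_A$ is a multiple of $s_{A'}$. Let
$\sigma_i\in\End(A^n)$ be the braiding of the factors $i$ and $i+1$ of the
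$n$-th tensor power of $A$. Thus $E(\sigma_1^{-1})=0$. Put
$t_j=\sigma_1\cdots\sigma_j$ for $0\le j<n$. The braid relations give
$t_j\sigma_k=\sigma_{k+1}t_j$ for $k<j$. So for $i<j$,
\[
t_it_j^{-1}=(\sigma_j^{-1}\cdots\sigma_2^{-1})\,\sigma_1^{-1}\,
(\sigma_2\cdots\sigma_{i+1}),
\]
and the bimodule property gives $E(t_it_j^{-1})=0$.

Suppose that $\sum_{i\le j}(1_A\bt x_i)t_i=0$ with $x_i\in\End(A^{n-1})$.
Multiplying on the right by $t_j^{-1}$ and applying $E$, we get $x_j=0$.
It follows that $\dim\End(A^n)\ge n\dim\End(A^{n-1})$, and so
$\dim\End(A^n)\ge n!$. On the other hand, let $K$ be the largest length of
$AB$ for $B\in\A$. Then $A^n$ has length at most $K^n$, so
$\dim\End(A^n)\le K^{2n}$. This is a contradiction for large $n$.
\epfv

For $f:AB\to C$ and $k:A'B'\to C'$, with $A,B,C$ irreducible, define the
number $\langle f,k\rangle$ by
\begin{equation}\label{pairing}
k^\dagger(1_{A'}\bt f)(s_A\bt1_B)=\langle f,k\rangle1_B.
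\end{equation}
It is the coefficient of the iterate of $Y_B$ and $e_A$ when the product of
$k^\dagger$ and $f$ is rewritten by (\ref{assoc}). In the notation of
\cite{HK}, it is
$F(\sigma_{23}(k)\otimes f;\Y_{eb;1}^{b}\otimes\Y_{a'a;1}^{e})$, which is
their explicit formula for the pairing. We take this formula as the
definition, and do not need their other description of it as a residue.

\begin{prop}\label{nondeg}
There are nonzero numbers $d_A$, $A\in\A$, with $d_V=1$ and
\[
\langle f_\nu,g_\mu^\dagger\rangle=\frac{d_C}{d_Ad_B}\,\delta_{\mu\nu}.
\]
The $g_\mu^\dagger$ form a basis of $\Hom(A'B',C')$. In particular, the
pairing (\ref{pairing}) is nondegenerate.
\end{prop}
\pf
By Lemma \ref{rigid} and (\ref{zig}), the morphisms $e_A$ and
$F_A^{-1}s_{A'}$ make $A'$ a dual of $A$. The map $f^\mu\mapsto g_\mu$ is
the resulting isomorphism $\Hom(C,AB)\cong\Hom(A'C,B)$. Hence the
$g_\mu^\dagger$ form a basis.

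Every module is a finite direct sum of irreducible ones, so the category is
rigid. A rigid braided category with a twist is pivotal, and so it has left
traces \cite[Sections 4.7 and 8.10]{EGNO}. They satisfy $\tr1_V=1$,
$\tr(\phi\psi)=\tr(\psi\phi)$ and
\[
\tr\phi=\tr\bigl((e_A\bt1_B)(1_{A'}\bt\phi)(b_A\bt1_B)\bigr)
\qquad(\phi\in\End(AB)),
\]
where $b_A:V\to A'A$ is the coevaluation which exhibits $A$ as a dual of
$A'$ in the pivotal structure. A coevaluation of a nonzero object is
nonzero. Thus $b_A=d_As_A$ with $d_A\ne0$, and $\tr1_A=e_Ab_A=d_A$. By the
definitions, $E(f^\mu f_\nu)=\langle f_\nu,g_\mu^\dagger\rangle1_B$.
Therefore
\[
d_Ad_B\langle f_\nu,g_\mu^\dagger\rangle=\tr(f^\mu f_\nu)
=\tr(f_\nu f^\mu)=d_C\,\delta_{\mu\nu}.
\]
\epfv

Let $\{f'_\mu\}$ be the basis of $\Hom(A'B',C')$ dual to $\{f_\mu\}$ for
the pairing (\ref{pairing}). The full vertex operator map of Huang and Kong
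is
\[
\BY(a\otimes a';z)(b\otimes b')
=\sum_{C\in\A}\sum_\mu f_\mu(a,z)b\otimes f'_\mu(a',\bar z)b'.
\]

\begin{thm}\label{main}
The map $\BY$ makes $F$ a conformal full field algebra over $V\otimes V$,
with vacuum $\one\otimes\one$ and conformal elements $\omega\otimes\one$
and $\one\otimes\omega$. This algebra is isomorphic to $(F,\BY_0)$.
\end{thm}
\pf
By Proposition \ref{nondeg}, $f'_\mu=(d_Ad_B/d_C)\,g_\mu^\dagger$. Let
$D$ act on $A\otimes A'$ as $d_A$. Then $D\rho=\rho$ and
$D\,\BY(u;z)v=\BY_0(Du;z)Dv$. So $\BY$ is local by Proposition
\ref{local}, and Theorem \ref{recon} applies. By (\ref{mn}), $D$ is an
isomorphism.
\epfv

Given nonzero numbers $\lambda_A$, we define a nondegenerate bilinear form
on $F$ by
\begin{equation}\label{form}
(a\otimes a',\,b'\otimes b)=\lambda_A\langle b',a\rangle\langle a',b\rangle
\qquad(a,b\in A,\ a',b'\in A'),
\end{equation}
with $A\otimes A'$ orthogonal to all summands other than $A'\otimes A$.

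\begin{thm}\label{invariant}
The form (\ref{form}) with $\lambda_A=F_A^{-1}$ is symmetric and invariant
for $\BY$. The form with $\lambda_A=F_A$ is symmetric and invariant for
$\BY_0$.
\end{thm}
\pf
Take $B=A'$, $C=V$ and the basis $f=e_{A'}$. By (\ref{zig}) we have
$g^\dagger=F_Ae_A$, and by (\ref{pairing}) we have
$\langle e_{A'},e_A\rangle=F_{A'}$. So this component of the vertex map is
$\lambda_A\,e_{A'}\otimes e_A$, where $\lambda_A=F_A$ for $\BY_0$ and
$\lambda_A=F_{A'}^{-1}$ for $\BY$. We use these numbers in (\ref{form}) and
treat both cases together, writing $\BY$ for either map. Let
$\varepsilon\in F'$ be the coefficient of the vacuum. Since
$r_A(a,z)\one=e^{zL(-1)}a$ and $\BJ_z=J_z\otimes J_{\bar z}$, the formula
(\ref{adj}) gives
\begin{equation}\label{two}
\varepsilon(\BY(v;z)w)=(T(z^{-1})\BJ_zv,w)\qquad(v,w\in F).
\end{equation}

By Axiom 1 and (\ref{transl}), $\BY(v;1)w=T(1)\BY(w;-1)v$. Also
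$\varepsilon T(1)=\varepsilon$, because $V$ has no negative weights. For
vectors $v\in A\otimes A'$ and $w\in A'\otimes A$ of lowest weight,
(\ref{two}) now gives $(v,w)=(w,v)$. Thus $\lambda_A=\lambda_{A'}$. So
$F_A=F_{A'}$ and the form is symmetric.

The formulas (\ref{conj}), applied to both tensor factors, give
\begin{equation}\label{mob}
\BJ_x\BY(u;y)\BJ_x^{-1}=\BY\Bigl(\BJ_{x+y}u;\frac1{x+y}-\frac1x\Bigr).
\end{equation}
The only infinite sums in a matrix element of (\ref{mob}) are binomial
series in $y/x$ and $\bar y/\bar x$. So it holds, with absolute
convergence, for $0<|y|<|x|$.

Fix $z\ne0$ and let $x=tz$ with $t>1$. Then $|x|>|z|$ and $|x|>|z-x|>0$.
Axioms 1 and 2 give two expressions for $m_3(\BJ_x^{-1}v,u,w;x,z,0)$:
\[
\BY(\BJ_x^{-1}v;x)\BY(u;z)w=\BY\bigl(\BY(u;z-x)\BJ_x^{-1}v;x\bigr)w.
\]
Applying $\varepsilon$ and using (\ref{two}) and (\ref{mob}), we obtain
\[
(T(x^{-1})v,\BY(u;z)w)=(T(x^{-1})\BY(\BJ_zu;z^{-1}-x^{-1})v,w).
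\]
The left-hand side is a power series in $1/t$ which converges for $t>1$,
and the right-hand side is a finite sum. Letting $t\to\infty$, we get
\[
(v,\BY(u;z)w)=(\BY(\BJ_zu;z^{-1})v,w).
\]
Replace $z$ by $z^{-1}$ and $u$ by $\BJ_zu$. Since $\BJ_{1/z}\BJ_z=1$, the
result is (\ref{inv}).
\epfv

\begin{rema}
{\rm In the arXiv version of \cite{HK}, the form for $\BY$ is printed with
the factor $F_A$. Putting $v=\one$ in (\ref{inv}) shows that an invariant
form (\ref{form}) with $\lambda_V=1$ must satisfy (\ref{two}). So for $\BY$
the factor should read $F_A^{-1}$. The form as printed is the invariant
form for the isomorphic product $\BY_0$. Theorem \ref{invariant} covers
both normalizations.}
\end{rema}

\end{document}
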